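\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathcal P}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\er}[1]{\overline{#1}}

\title{A Short Proof of the Rice Theorem\\ for Cellular Automata over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The limit set of a cellular automaton consists of the configurations that have preimages of every order. Guillon and Richard showed that, even over the binary alphabet, no algorithm decides a property of limit sets that distinguishes two nonsurjective automata. Their argument relies on a firing squad designed and analysed by Kari. We give a shorter proof, valid over any fixed alphabet, whose only imported theorem is the undecidability of nilpotency. It combines a particle system that synchronizes for a pigeonhole reason with a simulation whose limit set never has to be described.
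\end{abstract}

\section*{Introduction}

Rice's theorem~\cite{rice} rules out any algorithm for a nontrivial property of the function computed by a program. For cellular automata, the long-term behaviour is recorded by the limit set. Kari proved first that nilpotency is undecidable~\cite{nilp}, and then that every nontrivial property of limit sets is undecidable, provided the alphabet is part of the input~\cite{kari}. Analogues are known for $\mu$-limit sets and generic limit sets~\cite{mu,generic}.

Once the alphabet is fixed there is an exception: having a full limit set means being surjective, which can be tested~\cite{ap}. Guillon and Richard~\cite{gr} proved that there is no other. They take as a black box the firing squad of~\cite{kari}, a sixteen-state automaton given by a transition table. They encode it in binary by a compression scheme, glue it to a partial automaton on a subshift of finite type, and then work out the shape of the configurations in the resulting limit set. The related construction of Guillon, Meunier and Theyssier~\cite{gmt}, which enlarges the alphabet, uses the same black box. We know of no other proof of the fixed-alphabet theorem.

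In this paper we reprove that theorem in full. The strategy is still Kari's. Stored data are released by a firing squad, and this can happen arbitrarily late exactly when an auxiliary automaton is not nilpotent. From~\cite{gr} we keep the idea of marking the stored data with a word that the given automata cannot produce, and the use of the minimum automaton to get a common quiescent state. The simplification comes from three changes.
\begin{itemize}
\item The black box is replaced by a particle system with a two-line rule. It has more states than Kari's automaton, but both properties that we need are proved in about a page.
\item The simulation erases all code words, applies the given automaton everywhere, and writes the updated code words on top. It needs no partial automaton and no case analysis at the borders of coded regions.
\item We compare two limit sets without computing either. A configuration of the first is either released by the firing squad, or has a past on which the two automata agree.
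\end{itemize}

Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:prel} presents the firing squad and the problem we reduce from. The simulation is built in Section~\ref{sec:simul}, and the theorem is deduced in Section~\ref{sec:rice}. Section~\ref{sec:conc} contains closing remarks.

\section{Definitions}\label{sec:defs}

Let $A$ be a finite alphabet. Elements of $A^\Z$ are called \emph{configurations}, and $a^\Z$ is the \emph{uniform} configuration whose letters are all $a$. A word or configuration is \emph{$u$-free} if the word $u$ does not occur in it.

A \emph{cellular automaton} of radius $r$ on $A$ is a map $F:A^\Z\to A^\Z$ of the form $F(x)_i=f(x_{i-r},\dots,x_{i+r})$. It is given to an algorithm by the table of its \emph{local rule} $f$. Its \emph{limit set} is
\[\Omega_F=\bigcap_{n\ge0}F^n(A^\Z).\]
These sets decrease with $n$, so $\Omega_{F^p}=\Omega_F$ for $p\ge1$.

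Throughout the paper, time is counted downwards. A \emph{history} of $x$ for $F$ is a sequence $(x^s)_{s\ge0}$ such that $x^0=x$ and $F(x^{s+1})=x^s$ for all $s$. We use two standard consequences of the compactness of $A^\Z$. A configuration lies in $\Omega_F$ if and only if it has a history. If $F$ is not surjective, there is a word $u$ such that every $F(x)$ is $u$-free.

\section{Preliminary results}\label{sec:prel}

We first build the firing squad. Halving intervals by means of signals of different speeds is the classical approach to synchronization (see~\cite{minsky}). The two lemmas below take the place of the two properties that Kari established for his automaton~\cite{kari}.

Let $V=\{-6,\dots,6\}$ be the set of \emph{speeds}. The states of our automaton $M$ are the subsets of $V$, and we say that a cell \emph{holds} the speeds in its state. A cell (or its state) is \emph{busy} if it holds two speeds that differ by $1$ or $2$. The rule is as follows.
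\begin{quote}
A busy cell \emph{emits} all the speeds of $V$, and any other cell emits the speeds it holds. At the next step, cell $i$ holds $v$ if and only if cell $i-v$ has emitted $v$.
\end{quote}
A cell (or its state) is \emph{legal} if it is not busy, or holds exactly the even speeds, or holds exactly the odd speeds. A \emph{countdown of length $n$} is a sequence of configurations $y^n,\dots,y^1$ with $y^{s-1}=M(y^s)$; we refer to $y^s$ as \emph{time $s$}. Particles never vanish: a speed $v$ emitted by cell $i$ at time $s$ is held by cell $i+v\delta$ at time $s-\delta$, for $1\le\delta<s$.

\begin{lem}\label{l:exist}
If $n$ is a power of two, there is a countdown of length $n$ in which all cells are always legal, all cells are busy at time $1$, and no two adjacent cells are busy at any time $s\ge2$.
\end{lem}
\begin{proof}
Call time $h$ \emph{regular} if each cell of $h\Z$ holds exactly the speeds of one parity, and the other cells hold nothing. Choose $y^n$ so that time $n$ is regular. Suppose that time $2h$ is regular. Until busy cells appear again, cell $i$ holds $v$ at time $s<2h$ if and only if $2h$ divides $i+vs$. For $h<s<2h$, the number $2h$ divides neither $s$ nor $2s$, so no cell is busy. For $s=h$, the condition says that $i=jh$ with $j\equiv v\pmod2$, so time $h$ is regular. Hence the times $n,n/2,\dots,1$ are regular, and no cell is busy at the other times.
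\end{proof}

Conversely, a small group of busy cells with a long legal past forces a large one.

\begin{lem}\label{l:rigid}
Consider a countdown whose length $n$ is a power of two. Assume that cell $i$ is legal at time $s$ whenever $|i|\le12s$, and that the cells $-2,\dots,2$ are busy at time $1$. Then the cells $-n,\dots,n$ are busy at time $1$.
\end{lem}
\begin{proof}
We claim that for each power of two $h\le n$ there is an integer $c$, with $0\le c<h$, such that the five cells $c+jh$, $|j|\le2$, are busy at time $h$. For $h=1$ this is assumed. We pass from $h<n$ to $2h$ in three steps. Call $c-h$, $c$ and $c+h$ the \emph{middle} cells.

\smallskip
(a) \emph{At time $h$, a cell $p$ lying strictly between two consecutive cells of the five holds no speed $v$ with $|v|\le5$.} Suppose it does. One of the five cells is at distance $\delta\le h/2$ from $p$, and it emits both $v-1$ and $v+1$. At time $h-\delta$, one of these two particles meets the particle $v$ in cell $p+v\delta$, which is therefore illegal. But $|p+v\delta|\le3h+5h/2\le12(h-\delta)$.

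\smallskip
(b) \emph{If a middle cell $p$ holds $v$ at time $h$, then cell $p-vh$ emits $v$ at time $2h$.} Trace the particle backwards. This is possible all the way to time $2h$ unless we meet a busy cell at some time $h+\delta$ with $0<\delta<h$. Such a cell would also emit a speed $v'=v\pm1$ with $|v'|\le5$. At time $h$ this speed would be held by cell $p\pm\delta$, contradicting~(a).

\smallskip
(c) At time $h$ each middle cell is busy and legal, so it holds all the speeds of one parity. Thus for each $j\in\{-1,0,1\}$ there is $\varepsilon_j\in\{0,1\}$ such that cell $c+jh$ holds $j-e$ whenever $|e|\le5$ and $e\equiv\varepsilon_j\pmod2$. Two of the three numbers $\varepsilon_j$ have a common value $\varepsilon$. Let $|e|\le5$ and $e\equiv\varepsilon\pmod2$. By~(b), at time $2h$ cell $c+eh$ emits two of the speeds $-1-e$, $-e$, $1-e$, so it is busy. Taking $e=\varepsilon+2j$ with $|j|\le2$ proves the claim for $2h$, with $c+\varepsilon h$ in place of $c$.

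\smallskip
Finally, if cells $p$ and $p+2h$ are busy at time $2h$, then at time $h$ the cells $p$, $p+h$ and $p+2h$ hold the pairs $\{-2,0\}$, $\{-1,1\}$ and $\{0,2\}$ respectively, so they are busy. Start from the claim for $h=n$ and halve repeatedly. At time $1$, all cells from $c-2n$ to $c+2n$ are busy, and these include $-n,\dots,n$.
\end{proof}

We now state the one result that is used without proof. Let $N$ be a cellular automaton of radius $1$ on an alphabet $Q$ with a distinguished state $\theta$. Call $N$ \emph{immortal} if there is $z\in Q^\Z$ such that $N^t(z)_i\ne\theta$ for all $t\ge0$ and $i\in\Z$, and \emph{mortal} otherwise.

\begin{thm}[Kari~\cite{nilp}]\label{t:nilp}
No algorithm decides, given $N$ and $\theta$, whether $N$ is mortal.
\end{thm}

This is usually stated as the undecidability of nilpotency for automata in which $\theta$ is a spreading state. For these, nilpotency and mortality are equivalent by compactness.

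\section{Simulation inside the alphabet}\label{sec:simul}

Fix an alphabet $A$ containing two distinct letters $0$ and $1$. Fix also two nonsurjective cellular automata $G_0$ and $G_1$ on $A$, of radius $\rho$, that both fix $0^\Z$. By concatenating a word missing from the image of $G_0$ with one missing from the image of $G_1$, we get a word $u$ such that all configurations $G_0(x)$ and $G_1(x)$ are $u$-free.

There are so few $u$-free words that each can be stored, together with extra data, in a word of the same length. We use a variant of the non-overlapping codes of Gilbert and Levenshtein (see~\cite{blackburn}).

\begin{lem}\label{l:code}
Given an integer $C$, one can compute $k\ge\rho$ and $E\subset A^k$ such that:
\begin{enumerate}
\item distinct occurrences of words of $E$ in a configuration never overlap;
\item every word of $E$ contains $uuu$;
\item $|E|\ge C|W|$, where $W$ is the set of $u$-free words of length $k$.
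\end{enumerate}
\end{lem}
\begin{proof}
For $\ell>3|u|$, let $k=\ell^2+\ell+1$, and let $E$ consist of the words
\[0^\ell\,1\,e_1\,1\,e_2\cdots1\,e_\ell\,1,\qquad\text{where }e_1,\dots,e_\ell\in A^{\ell-1}\text{ and $e_1$ begins with }uuu.\]
Such a word ends with $1$ and contains $0^\ell$ only as its prefix, so no other occurrence can begin inside it. Moreover,
\[|E|=|A|^{k-2\ell-1-3|u|}\qquad\text{and}\qquad|W|\le|A|^k\bigl(1-|A|^{-|u|}\bigr)^{\lfloor k/|u|\rfloor}.\]
Since $k>\ell^2$, the ratio $|E|/|W|$ tends to infinity with $\ell$, and we can search for a suitable $\ell$.
\end{proof}

Let $N$, $Q$ and $\theta$ be as in Theorem~\ref{t:nilp}, and apply Lemma~\ref{l:code} with $C=2^{13}|Q|$. A \emph{label} is a triple $(w,q,R)$, where $w\in W$, $q\in Q\setminus\{\theta\}$, and $R$ is a legal state of $M$. Give each label its own \emph{code word} $\code{w,q,R}\in E$. A \emph{block} of a configuration $x$ is an occurrence of a code word, and its position is that of its first letter. Blocks are pairwise disjoint, and a $u$-free configuration has none. Let $\er x$ be obtained from $x$ by replacing every block with $0^k$.

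A block at position $p$ is \emph{inner} if there is a block $\code{w_j,q_j,R_j}$ at position $p+jk$ for every $|j|\le12$. In that case, let $q'$ be the value of the local rule of $N$ on $q_{-1},q_0,q_1$, and let $R'$ be the value of the local rule of $M$ on $R_{-6},\dots,R_6$. The inner block
\begin{itemize}
\item \emph{fires} if $R_{-2},\dots,R_2$ are all busy;
\item \emph{survives} if it does not fire and $(w_0,q',R')$ is a label.
\end{itemize}
For $b\in\{0,1\}$, we define $F_b$ as follows.
\begin{quote}
To obtain $F_b(x)$, start from $G_b(\er x)$. Write $w_0$ in the place of each firing block of $x$, and $\code{w_0,q',R'}$ in the place of each surviving block of $x$.
\end{quote}
This is a cellular automaton on $A$ of radius $13k$, and its local rule can be computed from $N$ and~$\theta$. If $x$ has no block, then $F_b(x)=G_b(x)$. If $\er x=0^\Z$, then $F_0(x)=F_1(x)$.

We first check that blocks do not appear by accident.

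\begin{lem}\label{l:blocks}
The only blocks of $F_b(x)$ are those written in the place of the surviving blocks of~$x$.
\end{lem}
\begin{proof}
Any other block would be disjoint from these. Since firing blocks also have length $k$, it would consist of a suffix of a word of $W$, a factor of $G_b(\er x)$, and a prefix of a word of $W$, some of them possibly empty. All three pieces are $u$-free. But two cuts cannot break all three copies of $u$ in $uuu$.
\end{proof}

Surviving blocks are inner, so by induction every history $(x^s)$ for $F_b$ has this property:
\begin{equation}\label{e:cone}
\text{if $x^s$ has a block at $p$, then $x^{s+t}$ has a block at $p+jk$ for every $|j|\le12t$.}
\end{equation}
The rows of blocks obtained in this way from two given blocks overlap at early enough times. Hence all the blocks of a history have the same position modulo $k$. After a shift we may take these positions to be multiples of $k$, and we call the block at position $jk$ \emph{block $j$}.

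When $N$ is mortal, the simulation leaves no trace in the limit set.

\begin{lem}\label{l:mortal}
If $N$ is mortal, then $\Omega_{F_b}=\Omega_{G_b}$.
\end{lem}
\begin{proof}
The two automata agree on configurations without blocks, so it suffices to show that no history for either of them contains a block. Histories for $G_b$ are $u$-free. Suppose that, in a history for $F_b$, some $x^s$ has a block $0$. For each $t$, read the $Q$-components of the blocks $-12t,\dots,12t$ of $x^{s+t}$, which exist by~\eqref{e:cone}, and extend them arbitrarily to $z^{(t)}\in Q^\Z$. By Lemma~\ref{l:blocks}, whenever $|j|\le12(t-\tau)$, the state $N^\tau(z^{(t)})_j$ is the $Q$-component of block $j$ of $x^{s+t-\tau}$, so it is not $\theta$. Any accumulation point of the $z^{(t)}$ then shows that $N$ is immortal.
\end{proof}

When $N$ is immortal, the firing squad can release any $u$-free configuration after an arbitrarily long wait.

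\begin{lem}\label{l:flood}
If $N$ is immortal, then $\Omega_{F_b}$ contains every $u$-free configuration.
\end{lem}
\begin{proof}
Cut a $u$-free configuration $x$ into consecutive words $w_j\in W$, $j\in\Z$. Let $z$ be a configuration whose orbit under $N$ avoids $\theta$. Let $n$ be a power of two, and let $y^n,\dots,y^1$ be given by Lemma~\ref{l:exist}. For $1\le s\le n$, let $x^s$ be the concatenation of the code words $\code{w_j,N^{n-s}(z)_j,y^s_j}$, $j\in\Z$. For $s\ge2$ all blocks of $x^s$ survive, so $F_b(x^s)=x^{s-1}$. All blocks of $x^1$ fire, so $F_b(x^1)=x$. Thus $x\in F_b^n(A^\Z)$ for arbitrarily large $n$.
\end{proof}

In a history, the first firing ends the simulation everywhere.

\begin{lem}\label{l:sync}
Let $(x^s)$ be a history for $F_b$. If $s\ge1$ and a block of $x^s$ fires, then $x^{s-1}$ has no block.
\end{lem}
\begin{proof}
After renumbering, we may assume that $s=1$ and that block $0$ fires. By Lemma~\ref{l:blocks}, it is enough to show that every inner block $d$ of $x^1$ fires. Take a power of two $n\ge|d|+2$. Let $y^n_j$ be the third component of block $j$ of $x^n$, or $\emptyset$ if there is no such block, and consider the resulting countdown $y^n,\dots,y^1$. By Lemma~\ref{l:blocks} and induction, whenever $x^t$ has a block $j$, with $1\le t\le n$, its third component is $y^t_j$. As block $0$ of $x^1$ is inner, \eqref{e:cone} shows that $x^t$ has a block $j$ for all $|j|\le12t$, so these $y^t_j$ are legal. As block $0$ fires, $y^1_{-2},\dots,y^1_2$ are busy. By Lemma~\ref{l:rigid}, $y^1_{d-2},\dots,y^1_{d+2}$ are busy too, so block $d$ fires.
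\end{proof}

\section{The Rice theorem}\label{sec:rice}

With the notation of the previous section, we can now compare the two limit sets.

\begin{lem}\label{l:immortal}
If $N$ is immortal, then $\Omega_{F_0}=\Omega_{F_1}$.
\end{lem}
\begin{proof}
By symmetry, it suffices to show that any $x$ with a history $(x^s)$ for $F_0$ belongs to $\Omega_{F_1}$. If $x^1$ has no block, then $x=G_0(x^1)$ is $u$-free and Lemma~\ref{l:flood} applies.

Otherwise, by~\eqref{e:cone}, every $x^s$ with $s\ge1$ has a block. By Lemma~\ref{l:sync}, no block of $x^{s+1}$ fires for $s\ge1$. So $x^s$ coincides with $G_0(\er{x^{s+1}})$ outside its own blocks. Suppose that $\er{x^s}$ has a nonzero letter at position $i$, for some $s\ge1$. Since $G_0$ fixes $0^\Z$, the configuration $\er{x^{s+1}}$ has a nonzero letter within distance $\rho\le k$ of $i$. By induction, $\er{x^{s+t}}$ has one within distance $kt$ of $i$. But if $p$ is the position of a block of $x^s$, then by~\eqref{e:cone} $\er{x^{s+t}}$ is zero within distance $12kt$ of $p$. For large $t$ this is a contradiction.

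Hence $\er{x^s}=0^\Z$, and so $F_1(x^s)=F_0(x^s)$, for all $s\ge1$. The same sequence is therefore a history of $x$ for $F_1$.
\end{proof}

The main theorem of~\cite{gr} is the case $A=\{0,1\}$ of the following statement.

\begin{thm}\label{t:main}
Let $A$ be a finite alphabet with at least two letters. Let $\p$ be a family of subsets of $A^\Z$ that contains the limit set of one nonsurjective cellular automaton on $A$ and omits the limit set of another. Then no algorithm decides, given a cellular automaton $F$ on $A$, whether $\Omega_F\in\p$.
\end{thm}
\begin{proof}
Order $A$ and let $G_0(x)_i=\min(x_i,x_{i+1})$. This automaton fixes every uniform configuration. It is not surjective, since no image contains $a'aa'$ with $a<a'$. By assumption there is a nonsurjective $G$ such that exactly one of $\Omega_{G_0}$ and $\Omega_G$ is in $\p$. As $G$ maps the finite set of uniform configurations into itself, some power $G_1=G^p$, $p\ge1$, fixes one of them, whose letter we call $0$. The automaton $G_1$ is nonsurjective and has limit set $\Omega_G$. Thus $G_0$ and $G_1$ are as required in Section~\ref{sec:simul}.

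Given $N$ and $\theta$, compute $F_0$ and $F_1$. If $N$ is mortal, exactly one of $\Omega_{F_0}$ and $\Omega_{F_1}$ is in $\p$, by Lemma~\ref{l:mortal}. If $N$ is immortal, both or neither are in $\p$, by Lemma~\ref{l:immortal}. An algorithm for $\p$ would therefore decide mortality, contrary to Theorem~\ref{t:nilp}.
\end{proof}

The properties of limit sets not covered by Theorem~\ref{t:main} are the two trivial ones, surjectivity and nonsurjectivity. All four are decidable~\cite{ap}.

\section{Perspectives}\label{sec:conc}

The thirteen speeds and the slope $12$ were chosen to keep the proof of Lemma~\ref{l:rigid} short, and we made no attempt to reduce them. That lemma is used only to prevent released data from evolving under $G_b$ while some block is still present elsewhere. It would be interesting to know whether it can be avoided, so that any automaton with the behaviour of Lemma~\ref{l:exist} would do.

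The automaton $M$ may also be useful where the possible pasts of a firing squad have to be known precisely, as in~\cite{gmt}, since its synchronizing orbits are given by a divisibility condition.

\end{document}
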